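# Optimal bounds on the steepest descent inversion for a finite number of bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The partition function of $N$ ideal bosons is commonly extracted from its generating function by steepest descent. For every $N$ we determine the exact range, over all spectra and temperatures, of the ratio of the partition function to its Gaussian steepest descent approximation. The minimum is attained by a single occupied state, and the supremum by a single state accompanied by a classical cloud. Both increase with $N$, and the ratio always lies between $\sqrt\pi/2=0.886\ldots$ and a constant $1.104\ldots$. Neither constant can be improved.

We also show that, for large $N$, the three-dimensional parabolic well reaches both ends of the range.

---

Number fluctuations in trapped Bose gases are now measured accurately enough to distinguish between statistical ensembles [1]. It is therefore of interest to know how much is lost when a gas with a fixed number of particles is described grand canonically. Lemmens, Brosens and Devreese [2] located the loss in the approximate inversion of the generating function. They wrote it as a remainder integral, which they evaluated numerically for 1, 10 and 100 bosons in a parabolic well.

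Consider any finite or infinite list of one-particle energies $E_0\le E_1\le\dots$, repeated according to degeneracy, with $\sum_je^{-\beta E_j}<\infty$. The generating function of the partition functions $Z_N$ is

$$\Xi(z)=\sum_NZ_Nz^N=\prod_j\frac1{1-ze^{-\beta E_j}} .$$

For given $N\ge1$, the saddle point $u\in(0,e^{\beta E_0})$, the occupations $n_j$ and the grand canonical number variance $\sigma^2$ follow from

$$n_j=\frac1{u^{-1}e^{\beta E_j}-1},\qquad \sum_jn_j=N,\qquad \sigma^2=\sum_jv_j,\qquad v_j=n_j(1+n_j).$$

The zero-order approximation to $Z_N$ is $Z^{(0)}=\Xi(u)u^{-N}$. The remainder of [2] is

$$P=\frac{Z_N}{Z^{(0)}}=[z^N]\,G(z),\qquad G(z)=\frac{\Xi(uz)}{\Xi(u)}=\prod_jg_{n_j}(z),\qquad g_t(z)=\frac1{1+t-tz},\tag{1}$$

where $[z^N]$ extracts a Taylor coefficient. Thus $P$ is the probability that a sum of independent geometric variables equals its mean. The corresponding free energies differ by $F-F^{(0)}=-\beta^{-1}\ln P$. A Gaussian integration across the saddle replaces $P$ by $1/\sqrt{2\pi\sigma^2}$. The ratio of the exact result to that approximation is

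$$R=\sqrt{2\pi}\,\sigma P .$$

Several facts about this ratio are known. Following Dingle [3], Holthaus and Kalinowski [4] treated the ground-state pole separately and obtained an approximate error-function formula for $Z_N$. They found $R\approx\sqrt{2\pi}/e$ deep in the condensed phase for large $N$. Limit theorems and large deviations in the canonical ensemble are studied in [5]. For arbitrary $N$, Deuchert, Seiringer and Yngvason [6] proved $0\le\beta(F-F^{(0)})\le\ln(N+1)+1$. General inequalities for log-concave sequences [7] give $R<\sqrt{2\pi}$.

Sharp constants are known in two neighbouring problems. For sums of Bernoulli variables, that is for fermions, $\sigma$ times any point probability is at most $0.4688\ldots$ [8]. For weighted sums of exponential variables, Tang [9] proved that the standard deviation times the density at the mean is at least $1/e$. We know of no determination of the sharp constants for bosons.

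This letter answers the question: *which values can $R$ take for a given number of bosons?* With $q_N(y)=e^{-y}y^N/\Gamma(N+1)$, define

$$L_N=\sqrt{2\pi}\Big(1+\frac1N\Big)^{-N-\frac12},\qquad U_N=\max_{0\le a\le N}\sqrt{2\pi(N+a^2)}\int_0^\infty e^{-s}q_N(N-a+as)\,ds .\tag{2}$$

We prove three statements.

**(A)** *For every $N\ge1$, every spectrum and every temperature,*

$$L_N\le R<U_N .\tag{3}$$

*Every value in this interval occurs. Equality on the left holds only for a single state, $n_0=N$.*

**(B)** *Both $L_N$ and $U_N$ increase strictly with $N$. The first increases from $\sqrt\pi/2$ to $\sqrt{2\pi}/e$. The second tends to $C=\max_{\alpha>0}Y_0(\alpha)$, where*

$$Y_0(\alpha)=\sqrt{2\pi(1+\alpha^{-2})}\;e^{1/(2\alpha^2)-1}\,\Phi\Big(\alpha-\frac1\alpha\Big)\tag{4}$$

*and $\Phi$ is the normal distribution function. One has $1.1043<C<1.1045$.*

**(C)** *In the isotropic three-dimensional parabolic well, the infimum of $R$ over the temperature is $L_N$, and the supremum tends to $C$ as $N\to\infty$.*

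We treat the two sides of (3) by different methods, and then turn to the dependence on $N$ and to the parabolic well.

### A positive integrand approach to the lower bound

The oscillations found in [2] disappear on the true path of steepest descent. The idea of comparing integrands along this path by means of the Cauchy–Schwarz inequality is due to Tang [9]. We adapt it to the discrete problem. To obtain the sharp bound at finite $N$, we compare with a gas having the same variance and the same largest occupation $a=n_0$.

Suppose first that there are finitely many states, say $\ell$. Put $\phi(z)=\ln G(z)-N\ln z$, with $\phi(1)=0$. Since $zg_t-1=(z-1)(1+t)g_t$, one has for $z=re^{i\theta}$

$$\chi\equiv z\phi'(z)=(z-1)\sum_jv_jg_{n_j},\qquad \operatorname{Im}\chi=r\sin\theta\sum_jv_j|g_{n_j}|^2 .\tag{5}$$

For $0<\theta<\pi$,

$$\operatorname{Im}\phi=\sum_j\left(\arg g_{n_j}-n_j\theta\right),$$

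and each $\arg g_{n_j}$ increases strictly with $r$ from $0$ to $\pi-\theta$. The equation $\operatorname{Im}\phi=0$ therefore has exactly one solution $r(\theta)$ for $0<\theta<\theta_\ell=\pi\ell/(N+\ell)$. This solution is smooth because $\operatorname{Im}\chi>0$, and it diverges as $\theta\to\theta_\ell$.

Because $N\le\ell a$, we have $\pi/(1+a)\le\theta_\ell$. For $\theta<\pi/(1+a)$ the sine rule shows that the $j$th term of $\operatorname{Im}\phi$ vanishes at $r=r_{n_j}(\theta)$, where

$$r_t(\theta)=\frac{1+t}{t}\,\frac{\sin t\theta}{\sin(1+t)\theta}.$$

The function $\sin y/y$ is decreasing and log-concave on $(0,\pi)$. Hence $r_t\ge1$ and $r_t$ increases with $t$, so that

$$1\le r(\theta)\le r_a(\theta).\tag{6}$$

In particular, the curve and its mirror image join at the simple saddle $z=1$.

We deform the Cauchy contour for (1) into this curve, closed on the left by a large arc. The poles $1+1/n_j$ stay outside. The arc does not contribute, since $Gz^{-N}=O(|z|^{-N-\ell})$. The radial parts of $dz/z$ on the two halves cancel, and we are left with

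$$P=\frac1\pi\int_0^{\theta_\ell}e^{\phi(\theta)}\,d\theta ,$$

where $\phi(\theta)$ is the real value of $\phi$ on the curve.

The derivative $d\phi/d\theta=\chi\,(r'/r+i)$ is real, so it equals $-|\chi|^2/\operatorname{Im}\chi$. The Cauchy–Schwarz inequality gives $|\sum v_jg_{n_j}|^2\le\sigma^2\sum v_j|g_{n_j}|^2$. Together with (5) and (6) this yields

$$\frac{d\phi}{d\theta}\ge-\sigma^2\,\frac{r+r^{-1}-2\cos\theta}{\sin\theta}\ge-\sigma^2\,\frac{r_a+r_a^{-1}-2\cos\theta}{\sin\theta}\tag{7}$$

for $0<\theta<\pi/(1+a)$.

Apply the same calculation to $\phi_a=\ln g_a-a\ln z$ on the curve $r_a(\theta)$. Both inequalities in (7) then become equalities, with $a(1+a)$ in place of $\sigma^2$. Integrating from the saddle, we obtain $\phi(\theta)\ge k\phi_a(\theta)$, where we set

$$k=\frac{\sigma^2}{a(1+a)},\qquad M=ka .$$

The curve $r_a$ can be straightened without meeting the cuts $z\le0$ and $z\ge1+1/a$. Cauchy's beta integral [10] then gives

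$$P\ge\frac1\pi\int_0^{\pi/(1+a)}e^{k\phi_a}d\theta=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{dz}{(1+a-az)^kz^{M+1}}=\frac{\Gamma(k+M)}{\Gamma(k)\Gamma(M+1)}\,\frac{k^kM^M}{(k+M)^{k+M}} .\tag{8}$$

For infinitely many states, keep the first $\ell$ occupations and rescale them to have sum $N$. As $\ell\to\infty$, the quantities $a$, $\sigma$ and $P$ converge to their original values, so the bound (8) remains valid.

We now use Binet's formula [10],

$$\Gamma(y)=\sqrt{2\pi}\,y^{y-1/2}e^{-y+J(y)},\qquad J(y)=2\int_0^\infty\frac{\arctan(t/y)}{e^{2\pi t}-1}\,dt .$$

Since $M(k+M)/k=\sigma^2$, the bound (8) becomes

$$\ln R\ge-B(k,M),\qquad B(k,M)=J(k)+J(M)-J(k+M).\tag{9}$$

The function $J$ is strictly convex, so $B$ decreases strictly in each argument. For a single state $R=L_N=e^{-B(1,N)}$, which shows that $L_N$ increases with $N$.

It remains to prove $B(k,M)<B(1,N)$ when $a<N$. We have $\sigma^2\ge D\equiv N+a^2$, and replacing $\sigma^2$ by $D$ can only increase $B$. After this replacement,

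$$\frac1k-1=-\frac{N-a}{D},\qquad \frac1M-\frac1N=\frac{a(N-a)}{ND},\qquad \frac1{k+M}-\frac1{N+1}=\frac{(a-1)(N-a)}{(N+1)D},$$

and $1/(k+M)=a/D\le1/2$.

The function $f(\xi)=J(1/\xi)$ is concave. Binet's integral gives $\frac1{12}-\frac{\xi^2}{120}\le f'(\xi)\le\frac1{12}$, so $f'$ lies in $[\frac3{40},\frac1{12}]$ for $\xi\le1$. We bound the first two terms of $B$ by tangents, and apply the mean value theorem to the third. For some $\zeta\le1/2$ this gives

$$B(k,M)-B(1,N)\le\frac{N-a}{D}\left[-f'(1)+\frac aNf'\Big(\frac1N\Big)-\frac{a-1}{N+1}f'(\zeta)\right].$$

The bracket is negative in each of the three possible cases.

- If $N=1$, it is at most $(1-a)\left(-\frac3{40}+\frac1{24}\right)$.
- If $N\ge2$ and $a\le1$, it is at most $-\frac3{40}+\frac1{24}$.
- If $N\ge2$ and $a>1$, it is at most $-\frac3{40}\frac{N+a}{N+1}+\frac a{12N}\le\frac aN\left(-\frac1{10}+\frac1{12}\right)$.

This proves the left inequality in (3), together with its equality case.

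### A variational approach to the upper bound

We now vary the occupations themselves. Any non-increasing sequence of positive numbers with sum $N$ is realized by a spectrum, namely $\beta E_j=\ln(1+1/n_j)$. Lagrange multiplier arguments have been used for simplex sections [11]. Here the argument rests on a sum rule and on the classical variation diminishing property [12].

To be sure that a maximum exists, we enlarge the class (1) to

$$G(z)=e^{\lambda(z-1)}\prod_jg_{n_j}(z),\qquad \lambda=N-\sum_jn_j\ge0,\qquad \sigma^2=\lambda+\sum_jv_j=N+\sum_jn_j^2 .\tag{10}$$

The new factor is the limit of $g_{\lambda/\ell}^{\,\ell}$ as $\ell\to\infty$. It describes a classical cloud of $\lambda$ particles spread over very many states.

The non-increasing, non-negative sequences with $\sum n_j\le N$ form a compact set under coordinatewise convergence. On this set $n_j\le N/(j+1)$, and

$$\ln G=N(z-1)+\sum_j\left[\ln g_{n_j}-n_j(z-1)\right],$$

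with terms that are $O(n_j^2)$ on $|z|\le1$. Hence $\sigma P$ is continuous and attains its maximum. We show that a maximizer has $\lambda>0$ and at most one nonzero $n_j$. This is clear if all $n_j$ vanish, so assume $n_0>0$.

The coefficients $p_m=[z^m]G$ are positive. They are also log-concave, because convolution preserves log-concavity [12]. The analogue of (5) is

$$zG'-NG=(z-1)\,G\Big(\lambda+\sum_jv_jg_{n_j}\Big).\tag{11}$$

It implies $p_N<p_{N-1}$. Otherwise log-concavity would give $0<p_0\le\dots\le p_N$. The coefficient of $z^N$ on the right of (11) would then be strictly negative, whereas it vanishes on the left.

Keeping $G$ fixed at the maximizer, define for $t\ge0$

$$H(t)=P+\sigma^2\,[z^N]\,(1-z)^2g_t(z)G(z).$$

Multiplying (11) by $z-1$ and extracting the coefficient of $z^N$, we find the sum rule

$$\lambda H(0)+\sum_jv_jH(n_j)=\sigma^2(p_N-p_{N-1})<0 .\tag{12}$$

If $n_j$ is varied at the expense of $\lambda$, then $\partial\ln G/\partial n_j=n_j(1-z)^2g_{n_j}$. Therefore

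$$\frac{\partial(\sigma P)}{\partial n_j}=\frac{n_j}{\sigma}H(n_j).$$

Every positive $n_j$ may be lowered, so $H(n_j)\ge0$ at the maximum. The sum rule then forces

$$\lambda>0,\qquad H(0)<0 .$$

Since $\lambda>0$, every positive $n_j$ may also be raised. Hence $H(n_j)=0$ for all positive $n_j$.

We next count the zeros of $H$. Multiplication of a power series by $1/(1-xz)$, with $x>0$, cannot increase the number of sign changes of its coefficients. Indeed, after rescaling $z$, this operation forms partial sums, and a sequence changes sign at least as often as its partial sums. Passing to limits cannot increase the number either. The coefficients of $(1-z)^3G$ thus change sign at most three times.

These coefficients are the increments of $d_m=[z^m](1-z)^2G$. This sequence satisfies $d_m=0$ for $m<0$, $d_0>0$, and $d_m\to0$ as $m\to\infty$. It follows that the set

$$I=\{m:\ d_m<-P/\sigma^2\}$$

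consists of consecutive integers. If it had a gap, $d_m$ would successively rise, fall, rise, fall and rise, which requires four sign changes of the increments. Moreover $N\in I$, because $H(0)<0$.

With $x=t/(1+t)$ we can write

$$\frac{H(t)}{1-x}=\sum_{i\ge0}x^i\left(P+\sigma^2d_{N-i}\right).$$

For some $i_0\ge0$, the coefficients of this series are negative for $i\le i_0$ and non-negative for $i>i_0$. They are positive for $i\ge N$. After division by $x^{i_0}$, the series therefore has a strictly positive derivative on $0<x<1$. Consequently $H$ has only one positive zero $t$, and $H'(t)>0$. All nonzero occupations equal this $t$.

Suppose that there are two of them, and replace them by $t+\delta$ and $t-\delta$. Then $G$ is multiplied by $1+\delta^2(1-z)^2g_t^2+O(\delta^4)$, and $\sigma^2$ increases by $2\delta^2$. Using $\partial_t(tg_t)=g_t^2$, the change of $\sigma P$ is

$$\frac{\delta^2}{\sigma}\,\frac{d}{dt}\big(tH(t)\big)+O(\delta^4)=\frac{\delta^2}{\sigma}\,tH'(t)+O(\delta^4).$$

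This is positive for small $\delta\ne0$, which contradicts maximality.

Every maximizer therefore has the form $G=e^{(N-a)(z-1)}g_a(z)$ with $0\le a<N$. The representation

$$g_a(z)=\int_0^\infty e^{-s}e^{as(z-1)}\,ds\tag{13}$$

shows that the maximum of $R$ is the number $U_N$ in (2).

An actual Bose gas has $\lambda=0$, so the inequality $R<U_N$ is strict. The value $U_N$ is approached by one state with occupation $a$ together with $\ell$ states with occupations $(N-a)/\ell$, as $\ell\to\infty$. Letting $a$ move continuously to $N$ at fixed $\ell$ produces all intermediate values down to $L_N$. This completes the proof of (A).

### The dependence on the number of particles

We treat $N\ge1$ as a real variable and put $\epsilon=N^{-1/2}$ and $\alpha=\epsilon a$. Then (2) becomes

$$U_N=e^{-J(N)}\,Y^*(\epsilon),\qquad Y^*(\epsilon)=\max_{0\le\alpha\le1/\epsilon}Y(\alpha,\epsilon),$$

where

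$$Y(\alpha,\epsilon)=\sqrt{1+\alpha^2}\int_0^\infty e^{-s+h(\alpha(s-1))}ds,\qquad h(y)=-\int_0^y\frac{t\,dt}{1+\epsilon t}.\tag{14}$$

The factor $e^{-J(N)}$ increases to 1. To show that $U_N$ increases, it suffices to show that $Y^*$ decreases with $\epsilon$.

For small $\alpha$ one has $Y=1+\frac23\epsilon\alpha^3+O(\alpha^4)$. At the other end, $Y(1/\epsilon,\epsilon)=e^{J(N+1)-J(1)}<1$. The maximum over $\alpha$ is thus attained only in the interior, $0<\alpha<1/\epsilon$.

Let $\langle\cdot\rangle$ denote the average with normalized weight proportional to $e^{-y/\alpha+h(y)}$ on $y>-\alpha$. Put

$$T_i=\Big\langle\frac{y^i}{1+\epsilon y}\Big\rangle,\qquad \kappa=\frac{\alpha^2}{1+\alpha^2}.$$

From (14), $\alpha\,\partial_\alpha\ln Y=\kappa-T_2$. Hence $T_2=\kappa$ at a stationary point in $\alpha$. For the other derivative we use

$$\partial_\epsilon h=\int_0^y\frac{t^2dt}{(1+\epsilon t)^2}=\frac{y^3}{3(1+\epsilon y)}-\frac{2\epsilon}3\int_0^y\frac{t^3dt}{(1+\epsilon t)^2}.$$

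The last integral is non-negative for either sign of $y$. Therefore $\partial_\epsilon\ln Y\le T_3/3$.

The moment $T_3$ can be found exactly. For a polynomial $Q$ with $Q(-\alpha)=0$, integration by parts gives

$$\langle Q'\rangle=\Big\langle Q\Big(\frac1\alpha+\frac y{1+\epsilon y}\Big)\Big\rangle .$$

We take $Q=y+\alpha$ and $Q=y(y+\alpha)$, and use $T_0=1-\epsilon T_1$. The two resulting identities are

$$(1+\alpha^2)T_1=-(\alpha+\epsilon)T_2,\qquad (\alpha+\epsilon)T_3=\alpha^2+\alpha T_1-(1+\alpha^2-\alpha\epsilon)T_2 .$$

Substituting $T_2=\kappa$ leaves

$$(\alpha+\epsilon)\,T_3=-\kappa^2(1-\epsilon\alpha)<0 .\tag{15}$$

So $\partial_\epsilon Y<0$ at every interior stationary point in $\alpha$.

Now maximize $Y$ over the compact region $0<\epsilon_0\le\epsilon\le\epsilon_1\le1$, $0\le\alpha\le1/\epsilon$. By (15), every maximizer lies on the side $\epsilon=\epsilon_0$. This proves $Y^*(\epsilon_1)<Y^*(\epsilon_0)$ for $\epsilon_0<\epsilon_1$.

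As $\epsilon\to0$, dominated convergence in (14) gives the limit

$$\frac{\sqrt{1+\alpha^2}}{\alpha}\int_{-\alpha}^\infty e^{-1-y/\alpha-y^2/2}\,dy=Y_0(\alpha),\tag{16}$$

uniformly for bounded $\alpha$, with $Y_0(0)=1$. If $\alpha\to\infty$ at the same time, then $Y\to\sqrt{2\pi}/e=Y_0(\infty)$. To see this, use $y=\alpha(s-1)$ as integration variable. The integrand $e^{-1-y/\alpha+h(y)}$ is then bounded by $e^{-y^2/2}$ for $y<0$ and by $(1+y)e^{-y}$ for $y>0$. The convergence is therefore uniform in $\alpha$, and $U_N\to C$.

To locate $C$, differentiate (4):

$$Y_0'=c\,(K-Y_0),\qquad c(\alpha)=\frac{1+2\alpha^2}{\alpha^3(1+\alpha^2)},\qquad K(\alpha)=\frac{(1+\alpha^2)^{5/2}}{1+2\alpha^2}\,e^{-\alpha^2/2}.$$

The function $K$ increases for $\alpha^2<3/2$ and then decreases to zero. The integrating factor $W=\exp\int c\,d\alpha$ vanishes as $\alpha\to0$, and $[W(K-Y_0)]'=WK'$. Hence $K-Y_0$ changes sign exactly once, from positive to negative, at a point $\alpha_*>\sqrt{3/2}$. This point is the maximizer, and $C=K(\alpha_*)$.

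At $\alpha^2=2.42$, the tabulated value $\Phi(0.912811)=0.819329$ gives $Y_0=1.10431$, while $K=1.10448$ (both rounded). Since $Y_0<K$ there, this point lies just below $\alpha_*$, and $C$ lies between the two values. This proves (B).

### The parabolic well

The generating function of the harmonically interacting model of [2] has levels $(\nu+\frac32)\hbar w$ with degeneracy $\frac12(\nu+1)(\nu+2)$. Here $w$ is the frequency of the internal modes, taken at the given $N$. With $\tau=\beta\hbar w$, a state in level $\nu$ has occupation

$$\left[(1+1/n_0)\,e^{\nu\tau}-1\right]^{-1}.$$

As the temperature tends to zero, $n_0\to N$ and $R\to L_N$. This is the first half of (C).

Let $X$ be the grand canonical number of excited particles, and let $\sigma_e^2=\sigma^2-v_0$ be its variance. The ratio $n_0/\sigma_e$ passes continuously from $\infty$ to $0$ as the temperature rises. Fix $\alpha>0$, and for each $N$ choose a temperature at which $n_0=\alpha\sigma_e$.

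From $\sigma_e^2\ge N-n_0$ we see that $\sigma_e$ and $n_0$ grow at least as $\sqrt N$. Once $n_0\ge1$, each state in level $\nu$ has occupation at least $\frac12e^{-\nu\tau}$, so

$$N\ge\tfrac12(1-e^{-\tau})^{-3}\ge\tfrac12\tau^{-3}.$$

Every excited occupation is therefore at most $1/\tau\le(2N)^{1/3}=o(\sigma_e)$. The fourth central moment of the $j$th geometric variable is $v_j(1+9v_j)$, so Lyapunov's condition holds. Thus $y=(N-n_0-X)/\sigma_e$ converges in distribution to a standard normal variable.

Summing over the ground-state occupation in (1) gives

$$P=\frac1{1+n_0}\,\mathbb E\left[\Big(\frac{n_0}{1+n_0}\Big)^{n_0(1+y/\alpha)}\mathbf 1_{\{y\ge-\alpha\}}\right].$$

The quantity in brackets is bounded and converges uniformly to $e^{-1-y/\alpha}\mathbf 1_{\{y\ge-\alpha\}}$. Also $\sigma/n_0\to\sqrt{1+\alpha^2}/\alpha$. Comparison with (16) shows that $R\to Y_0(\alpha)$, in agreement with the error-function formula of [3,4].

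Choosing $\alpha=\alpha_*$ and recalling that $R<C$ proves (C). At the corresponding temperature the ground state carries the fraction $\alpha_*^2/(1+\alpha_*^2)\approx0.71$ of the number variance.

### Conclusion

The difference between the canonical and grand canonical free energies, which [2] evaluated for three particle numbers in one potential, satisfies

$$0.819<\ln\frac{\sqrt{2\pi}}{C}<\beta\left(F-F^{(0)}\right)-\ln\sigma\le\frac32\ln2<1.040\tag{17}$$

for every ideal Bose gas, at every temperature and for every $N\ge1$. The two exact constants are optimal. The window of width $\ln(N+1)+1$ in [6] is thereby reduced to a width of about $0.22$, independent of $N$.

The variance can also be eliminated. By (13), $P$ is an average of values of $q_N$, whose maximum is $q_N(N)$. Combining this with (3) and $\sigma^2\le N(N+1)$ gives

$$\frac{N^N}{(N+1)^{N+1}}\le P<\frac{e^{-N}N^N}{N!}.$$

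The left side is attained by a single state, and the right side is approached by the classical cloud.

The bounds carry over to the continuous problem. Take $n_j=Nc_j$ with finitely many $c_j>0$ and $\sum c_j=1$. Let $\rho$ be the density of $\sum c_js_j$, where the $s_j$ are independent exponential variables of mean one. By (13), $NP=\int\rho(y/N)q_N(y)\,dy$, which tends to $\rho(1)$. Hence

$$\frac1e\le\Big(\sum_jc_j^2\Big)^{1/2}\rho(1)\le\frac C{\sqrt{2\pi}}<0.4407 .$$

The left inequality is Tang's bound [9] for positive weights, and the right one is its upper counterpart.

Finally, Ref. [2] ends by asking about the role of the projection on symmetric states. For the inversion error, (3) gives a precise answer. Without the projection, $Z_N=Z_1^N$ and $\Xi=1/(1-zZ_1)$. This is the generating function of a single state, so distinguishable particles have $R=L_N$ at every temperature. The projection always raises $R$ above this value when more than one state is available, but never to $U_N$. It does not by itself remove the error, since bosons in the parabolic well return to $L_N$ at low temperature. The second inversion, from $Z_N$ to the density of states, is not covered by these arguments, and its optimal constants are left open.
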